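# A short proof of Tate's homomorphism theorem with finite coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zarhin proved a version with finite coefficients of Tate's theorem on homomorphisms of abelian varieties over a finite field. It treats all primes at once, including the characteristic. We give a short proof from the basic theory of abelian varieties. All the arithmetic of orders in Zarhin's proof is replaced by one fact: a linear form on a saturated sublattice extends to the whole lattice. We do not use Dieudonné modules, or the finiteness of the set of unpolarized abelian varieties of given dimension.

## 1. Introduction

Throughout, $k$ is a finite field of characteristic $p$. Varieties, group schemes, homomorphisms and line bundles are defined over $k$. We write $A[n]$ for the scheme-theoretic kernel of multiplication by $n$ on an abelian variety $A$. The integer $n$ may be divisible by $p$.

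**Theorem 1** (Zarhin [Z3, Theorems 4.1 and 4.2]). *Let $A$ and $B$ be abelian varieties over $k$. There is an integer $r\ge 1$ with the following property. For every $n\ge 1$ and every homomorphism of group schemes $f\colon A[n]\to B[n]$, there is a homomorphism $u\colon A\to B$ that agrees with $f$ on $A[m]$, where $m=n/\gcd(n,r)$.*

We deduce this, with the same $r$, from an extension theorem for arbitrary finite subgroup schemes.

**Theorem 2.** *Let $A$ and $B$ be abelian varieties over $k$. There is an integer $r\ge1$, depending only on $B$ and $\dim A$, with the following property. For every finite subgroup scheme $W\subset A$ and every homomorphism $f\colon W\to B$, the homomorphism $rf$ extends to a homomorphism $A\to B$.*

### Previous proofs

Tate [T] proved that $\operatorname{Hom}(A,B)\otimes\mathbb Z_\ell\to\operatorname{Hom}(A[\ell^\infty],B[\ell^\infty])$ is bijective for $\ell\ne p$. His result for $\ell=p$ appears in Waterhouse–Milne [WM] and uses Dieudonné modules. Building on these theorems, Milne [M1] proved that $\operatorname{Ext}^1(A,B)$ is finite. Theorem 1 can be derived from this finiteness. The recent proof of Faltings' isogeny theorem by Xie and Yang [XY] takes Tate's theorem over finite fields as an input.

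The most elementary proof of Theorem 1 that I know is Zarhin's [Z3], which does not assume Tate's theorem. It has six steps.

1. There are finitely many abelian varieties over $k$ of given dimension with a polarization of given degree [T].
2. For every abelian variety $E$, the variety $(E\times E^\vee)^4$ has a principal polarization. This is Zarhin's quaternion trick [Z1, Z2].
3. An abelian variety has finitely many abelian subvarieties up to automorphism (Lenstra–Oort–Zarhin [LOZ]). This rests on a theorem of Borel and Harish-Chandra, or on the Jordan–Zassenhaus theorem.
4. Hence there are finitely many abelian varieties over $k$ of given dimension. It follows that every subgroup scheme of $X[n]$ is, up to a bounded factor, the image of $X[n]$ under an endomorphism of $X$.
5. Endomorphisms satisfy a division lemma modulo $n$, up to a bounded factor [Z3, Lemma 9.2]. This uses Jordan–Zassenhaus again.
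6. Steps 4 and 5 are applied to the graph of $f$.

### What is new

The contribution is a proof that removes steps 3–6 and needs no finiteness theorem for ideal classes or arithmetic groups. It runs as follows.

Glue $A$ to $B$ along $f$. By steps 1 and 2, the result embeds in one of finitely many abelian varieties $Z$. Every embedding $B\hookrightarrow Z$ has a left inverse up to an integer that does not depend on the embedding (Lemma 3). Composing $A\to Z$ with this left inverse extends a fixed multiple of $f$.

Lemma 3 is proved by linear algebra over $\mathbb Z$. We also prove the forms of steps 1 and 2 that we need. For step 2 we write down a line bundle and complete a square. This avoids the Riemann forms on finite group schemes and the descent of line bundles used in [Z3].

The novelty lies in the proof rather than in the statements, and the following ideas are borrowed.

- Theorem 2 can also be derived from [M1] and the finiteness in step 4.
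- The statement of Lemma 3 is a uniform form of Poincaré reducibility. Such a form goes back to Bertrand [B], and it also follows from [LOZ]. Discriminants of trace pairings between Hom groups occur in [M1] and in work of Masser and Wüstholz [MW].
- The use of four squares in Lemma 4 is Zarhin's idea. For another proof of his trick, due to Deligne, see [MB, Ch. IX, §1].
- Lemma 5 is the classical finiteness argument behind [T]. Graphs of homomorphisms of torsion subgroups are used in [Z3].

## 2. Standard facts

We use Lagrange's four-square theorem and the following textbook facts; see [Mu] and [M2]. None of them depends on $k$ being finite. An *embedding* is a homomorphism that is a closed immersion, or equivalently has trivial scheme-theoretic kernel. Picard groups are written additively.

**(F1) Homomorphisms and isogenies.** The group $\operatorname{Hom}(X,Y)$ is free abelian of finite rank. The group law of an abelian variety is determined by its origin. The quotient of $X$ by a finite subgroup scheme is an abelian variety. For $d\geq 1$, the map $[d]\colon X\to X$ is finite and faithfully flat, and a homomorphism $X\to Y$ that kills $X[d]$ is divisible by $d$. For every isogeny $\lambda$ there are an isogeny $\lambda'$ and an integer $N\ge1$ with $\lambda'\lambda=[N]$.

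**(F2) Poincaré reducibility.** Surjections and embeddings of abelian varieties split up to isogeny. Thus, if $h\colon X\to Y$ has image $C$, there are homomorphisms $s\colon C\to X$ and $t\colon Y\to C$ such that $hs$ and $t|_C$ are multiplication by positive integers. With $h'=st$, we get $hh'h=Nh$ for some $N\ge1$.

**(F3) Ample line bundles.** Let $L$ be ample on $X$, with $\dim X=g$. Then $h^0(L)=\chi(L)=(L^g)/g!$, and $3L$ is very ample. If $\theta$ is an isogeny, then $M$ is ample if and only if $\theta^*M$ is, and $\chi(\theta^*M)=\deg\theta\cdot\chi(M)$. Every $X$ has a symmetric ample line bundle $L$, and it satisfies $[2]^*L=4L$.

**(F4) The Poincaré bundle.** Let $P$ be the Poincaré bundle on $X\times X^\vee$. For homomorphisms of abelian varieties $x\colon T\to X$ and $\xi\colon T\to X^\vee$, the class $(x,\xi)^*P\in\operatorname{Pic}T$ is additive in $x$ and in $\xi$. An ample $L$ on $X$ defines an isogeny $\lambda\colon X\to X^\vee$ of degree $\chi(L)^2$ such that
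$$(x,\lambda y)^*P=(x+y)^*L-x^*L-y^*L\qquad\text{for all }x,y\colon T\to X.$$

## 3. A uniform left inverse

**Lemma 3.** *Let $B$ and $Z$ be abelian varieties. There is an integer $c=c(B,Z)\ge1$ such that, for every embedding $i\colon B\to Z$, there is a homomorphism $\rho\colon Z\to B$ with $\rho i=[c]$.*

*Proof.* Put $R=\operatorname{End}(B)$ and $H=\operatorname{Hom}(B,Z)$. For $a\in R$, let $\operatorname{tr}(a)\in\mathbb Z$ be the trace of left multiplication by $a$ on the lattice $R$. Then $\operatorname{tr}(ab)=\operatorname{tr}(ba)$. For any abelian variety $Y$:

> $(*)$ If $h\colon B\to Y$ is nonzero, then $\operatorname{tr}(h'h)\neq0$ for some $h'\colon Y\to B$.

To see this, take $h'$ and $N$ as in (F2). Then $e=h'h/N$ is a nonzero idempotent of $R\otimes\mathbb Q$. Left multiplication by $e$ is a nonzero projector, so its trace is positive.

Consider the map
$$\tau\colon\operatorname{Hom}(Z,B)\longrightarrow H^*=\operatorname{Hom}_{\mathbb Z}(H,\mathbb Z),\qquad \tau(\rho)(h)=\operatorname{tr}(\rho h).$$
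By $(*)$, no nonzero element of $H$ is killed by all the linear forms in the image of $\tau$. So this image has finite index in $H^*$. Let $c$ be that index.

Now let $i\colon B\to Z$ be an embedding. The map $a\mapsto ia$ identifies $R$ with the subgroup $iR\subset H$ of homomorphisms whose image lies in $i(B)$. For $h\in H$ and $d\ge1$, the homomorphisms $h$ and $dh=h\circ[d]$ have the same image. Hence $H/iR$ is torsion-free, and $iR$ is a direct summand of the abelian group $H$. So there is $\varphi\in H^*$ with
$$\varphi(ia)=\operatorname{tr}(a)\qquad\text{for all }a\in R.$$
By the choice of $c$, we have $c\varphi=\tau(\rho)$ for some $\rho\colon Z\to B$. Evaluating at $ia$ gives $\operatorname{tr}\big((\rho i-[c])a\big)=0$ for all $a\in R$. By $(*)$ with $Y=B$, this forces $\rho i=[c]$. ∎

## 4. Finitely many ambient varieties

**Lemma 4.** *Every abelian variety $E$ of dimension $g$ embeds in an abelian variety $Z$ of dimension $8g$ that has an ample line bundle $M$ with $\chi(M)=2^{8g}$.*

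*Proof.* Choose a symmetric ample $L$ on $E$, and let $\lambda\colon E\to E^\vee$ be its isogeny. Choose $\lambda'\colon E^\vee\to E$ and $N\ge1$ with $\lambda'\lambda=[N]$. Write $N-1=\alpha^2+\beta^2+\gamma^2+\delta^2$ with integers $\alpha,\beta,\gamma,\delta$. The matrix
$$Q=\begin{pmatrix}\alpha&-\beta&-\gamma&-\delta\\ \beta&\alpha&-\delta&\gamma\\ \gamma&\delta&\alpha&-\beta\\ \delta&-\gamma&\beta&\alpha\end{pmatrix}$$
satisfies $Q^{\mathsf T}Q=(N-1)I$. It acts on $E^4$ and on $(E^\vee)^4$. We let $\lambda$ and $\lambda'$ act coordinatewise, so that $Q\lambda=\lambda Q$.

For homomorphisms $x,y\colon T\to E^4$ and $\xi\colon T\to(E^\vee)^4$, define classes in $\operatorname{Pic}T$ by
$$\langle x,\xi\rangle=\sum_{s=1}^4(x_s,\xi_s)^*P,\qquad x\cdot y=\langle x,\lambda y\rangle .$$
Both pairings are biadditive and commute with pullback in $T$. By (F4), the second is symmetric. From $[2]^*L=4L$ and $Q^{\mathsf T}Q=(N-1)I$ we get
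$$x\cdot x=\sum_{s=1}^4x_s^*(2L),\qquad Qy\cdot Qy=(N-1)\,(y\cdot y).$$

Let $Z=E^4\times(E^\vee)^4$, which contains $E$ as a factor. Let $z$ and $\xi$ be its projections to $E^4$ and $(E^\vee)^4$, and put
$$M=z\cdot z+2\langle z,Q\xi\rangle+\langle\lambda'\xi,\xi\rangle\in\operatorname{Pic}Z.$$
Let $x,y$ be the two projections of $E^4\times E^4$. The map
$$\theta=(x-Qy,\ \lambda y)\colon E^4\times E^4\longrightarrow Z$$
is an isogeny of degree $(\deg\lambda)^4=\chi(L)^8$. We compute
$$\begin{aligned}\theta^*M&=(x-Qy)\cdot(x-Qy)+2\,(x-Qy)\cdot Qy+N\,(y\cdot y)\\&=x\cdot x-Qy\cdot Qy+N\,(y\cdot y)\\&=x\cdot x+y\cdot y.\end{aligned}$$
This is the exterior tensor product of eight copies of $2L$. It is ample, with Euler characteristic $(2^g\chi(L))^8$. By (F3), $M$ is ample and $\chi(M)=2^{8g}$. ∎

The next lemma is the only place where we use that $k$ is finite.

**Lemma 5.** *Fix $e,\chi\ge1$. Up to isomorphism, only finitely many abelian varieties $Z$ of dimension $e$ over $k$ have an ample line bundle $M$ with $\chi(M)=\chi$.*

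*Proof.* By (F3), $3M$ realizes $Z$ as a subvariety of degree $D=3^e\,e!\,\chi$ in $\mathbb P^s_k$, where $s=3^e\chi-1$. Let $V$ be the space of forms of degree $D$ over $k$ that vanish on $Z$. Then $V\otimes\bar k$ is the corresponding space for $Z_{\bar k}$.

The common zero set of $V$ is $Z$. Indeed, let $w\in\mathbb P^s(\bar k)$ lie outside $Z$. The cone over $Z_{\bar k}$ with vertex $w$ has dimension $e+1$. Choose a linear subspace of dimension $s-e-2$ over $\bar k$ (empty if $s=e+1$) that misses this cone. Projection from it maps $Z_{\bar k}$ onto a hypersurface of degree at most $D$ in $\mathbb P^{e+1}$, and maps $w$ to a point outside that hypersurface. Pull back the equation of the hypersurface, and multiply by a power of a linear form that is nonzero at $w$. This gives an element of $V\otimes\bar k$ that is nonzero at $w$.

So the reduced subscheme $Z\subset\mathbb P^s_k$ is determined by $V$, a subspace of a fixed finite vector space. Its group law is determined by its origin, which lies in the finite set $\mathbb P^s(k)$. ∎

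## 5. Proofs of the theorems

**Proof of Theorem 2.** We may assume $B\neq0$. By Lemmas 4 and 5, there are abelian varieties $Z_1,\dots,Z_t$ such that every abelian variety of dimension $\dim A+\dim B$ embeds in one of them. Let $r$ be the least common multiple of $c(B,Z_1),\dots,c(B,Z_t)$. It depends only on $B$ and $\dim A$.

Given $f\colon W\to B$, let $\Gamma\subset A\times B$ be the graph of $-f$. It is a finite subgroup scheme. Embed $(A\times B)/\Gamma$ in some $Z\in\{Z_1,\dots,Z_t\}$. The resulting homomorphism $A\times B\to Z$ has kernel $\Gamma$. Write it as $(a,b)\mapsto j(a)+i(b)$. Since it kills $\Gamma$, we have
$$j|_W=i\circ f.$$
Since $\Gamma$ is a graph, it meets $0\times B$ trivially as a scheme, so $i$ is an embedding. By Lemma 3 and the choice of $r$, there is $\rho\colon Z\to B$ with $\rho i=[r]$. Then $\rho j\colon A\to B$ restricts on $W$ to $\rho if=rf$. ∎

**Proof of Theorem 1.** Take $r$ from Theorem 2, and choose $v\colon A\to B$ with $v=rf$ on $A[n]$. Put $d=\gcd(n,r)$, so that $n=dm$. Choose an integer $s$ with $sr\equiv d\pmod n$. Then $sv=df$ on $A[n]$.

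In particular $sv$ kills $A[d]$, so $sv=du$ for some $u\colon A\to B$ by (F1). Thus $u\circ[d]=f\circ[d]$ on $A[n]$. The map $[d]\colon A[n]\to A[m]$ is the base change of $[d]\colon A\to A$ to $A[m]$. It is therefore faithfully flat, and so an epimorphism of schemes. Hence $u=f$ on $A[m]$. ∎

As in [Z3], Tate's theorems follow at once.

**Corollary 6.** *For every $n$ prime to $r$, the map $\operatorname{Hom}(A,B)/n\to\operatorname{Hom}(A[n],B[n])$ is bijective. For every prime $\ell$, including $\ell=p$, the map*
$$\operatorname{Hom}(A,B)\otimes\mathbb Z_\ell\longrightarrow\operatorname{Hom}(A[\ell^\infty],B[\ell^\infty])$$
*is bijective.*

*Proof.* The first map is injective for all $n$ by (F1). By Theorem 1 it is surjective when $\gcd(n,r)=1$.

Let $(f_\nu\colon A[\ell^\nu]\to B[\ell^\nu])_{\nu\ge1}$ be a homomorphism of $\ell$-divisible groups, and let $\ell^a$ be the exact power of $\ell$ dividing $r$. Theorem 1, applied to $f_{\nu+a}$, shows that $f_\nu$ comes from an element $u_\nu\in\operatorname{Hom}(A,B)/\ell^\nu$. By injectivity the $u_\nu$ are unique, hence compatible. They define the unique preimage of $(f_\nu)$ in $\varprojlim\operatorname{Hom}(A,B)/\ell^\nu=\operatorname{Hom}(A,B)\otimes\mathbb Z_\ell$. ∎
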